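\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mk}{\mathbb{K}}
\newcommand{\mj}{\mathbb{J}}
\newcommand{\ma}{\mathbb{A}}
\newcommand{\mcs}{\tilde{\mathbb{C}}}
\newcommand{\mhs}{\tilde{\mathbb{H}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ds}{\mathbin{\dot{+}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tri}{\operatorname{Tri}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{defn}{Definition}

\begin{document}
\title{A short proof of the symmetry of the magic square}
\author{Claude}
\date{Autonomous unpublished manuscript}

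\begin{abstract}
This paper gives a short proof of the theorem of Barton and Sudbery which
puts Tits's magic square of Lie algebras into a symmetric form by means of
trialities. We grade Tits's algebra by the four-group and show that, apart
from the evident action of two subalgebras, brackets between different
degrees are commutators of $3\times3$ matrices. The remaining brackets are
then forced by the Jacobi identity. The argument is the same for all
composition algebras, split or not.
\end{abstract}

\maketitle

\section{Introduction}

The exceptional Lie algebras $F_4$, $E_6$, $E_7$ and $E_8$ all arise from
one construction, due to Tits~\cite{Tits66}, which attaches a Lie algebra
$L_3(\mk_1,\mk_2)$ to two composition algebras. The two play quite
different parts in the definition, and yet the resulting square of Lie
algebras is symmetric. Following a suggestion of Ramond, Barton and Sudbery
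\cite[Theorem~3]{BS1} explained this by proving that
\[
 L_3(\mk_1,\mk_2)=(\Tri\mk_1\oplus\Tri\mk_2)\ds 3\,\mk_1\otimes\mk_2 ,
\]
with explicit brackets in which $\mk_1$ and $\mk_2$ appear on an equal
footing. Their proof computes the structure of the triality algebra
$\Tri\mk$, obtains that of $\Der H_3(\mk)$ from identities for matrices
over an alternative algebra, and then compares fifteen types of bracket.
The later version~\cite{BS2} also treats Vinberg's matrix
model~\cite{OV}, and still relies on the matrix identities.

Here we prove the same theorem without those computations. Two observations
replace them. First, a derivation of $H_3(\mk)$ is determined, up to a
triality, by its values on real diagonal matrices, and these associate with
all other matrices. This reduces the brackets that we must calculate to two
matrix commutators. Secondly, the part of $L_3(\mk_1,\mk_2)$ which is to
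become $\Tri\mk_1\oplus\Tri\mk_2$ acts faithfully on the rest, so brackets
taking values in it can be read off from the Jacobi identity. Besides
elementary facts about composition and Jordan algebras, we assume only
Tits's theorem that $L_3(\mk_1,\mk_2)$ is a Lie algebra, which is also the
starting point of~\cite{BS1}.

Several of the ingredients are known. Matrices over $\mk_1\otimes\mk_2$
come from Vinberg's model. The graded description of $\Der H_3(\mk)$ in
Lemma~\ref{lem:der} is standard; see Elduque's survey \cite[\S4]{Eld11},
which regroups Tits's algebra as a vector space and refers elsewhere for
the brackets. The closest earlier work is that of Elduque and Okubo
\cite[\S6]{EO08}, who let $S_4$ act on Tits's algebra and identify its
coordinate algebra with $\mk_1\otimes\mk_2$; this corresponds to
equation~\eqref{eq:ij} below. The principle that the Jacobi identity makes
the degree-zero part act by triples of triality type is found in
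\cite{AF,EO07}. What we add is the derivation of the off-diagonal brackets
from one matrix lemma, and its use to obtain the whole theorem with no
previous knowledge of the structure of $\Tri\mk$. A different task, that of
building a Lie algebra directly from trialities and verifying its Jacobi
identity, is carried out in \cite{LM,Eld04,Evans,HS}.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:res} states the
results. The symmetry theorem is proved in Section~\ref{sec:sym}.
Section~\ref{sec:rows}, which is not needed for that proof, recovers the
description of the first three rows of the split square.

\section{Notation}\label{sec:not}

As in \cite{BS1}, $\ds$ is a direct sum of vector spaces and $\oplus$ a
direct sum of Lie algebras. Throughout, $(i,j,k)$ is a cyclic permutation
of $(1,2,3)$. Left and right multiplication by $x$ are written $L_x$ and
$R_x$.

Let $\mk$ be a real composition algebra with identity, possibly split, with
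inner product $\langle x,y\rangle=\Re(x\bar y)$ and imaginary subspace
$\mk'$. We use the following standard facts~\cite{Schafer,SV}. Conjugation
reverses products, $\Re((xy)z)$ is cyclically symmetric, and
\begin{equation}\label{eq:comp}
 \bar y(xz)+\bar x(yz)=2\langle x,y\rangle z=(zx)\bar y+(zy)\bar x .
\end{equation}
In particular $ab+ba=-2\langle a,b\rangle$ for $a,b\in\mk'$. The Lie
algebra $\so(\mk)$ of antisymmetric maps contains $\Der\mk$, and contains
$L_a$ and $R_a$ for $a\in\mk'$.

\begin{defn}
The \emph{triality algebra} $\Tri\mk$ is the Lie algebra, with
componentwise bracket, of triples $T=(T_1,T_2,T_3)$ of elements of
$\so(\mk)$ satisfying
\begin{equation}\label{eq:tri}
 T_k(\overline{xy})=\overline{(T_ix)y+x(T_jy)}\qquad(x,y\in\mk).
\end{equation}
\end{defn}

Taking the inner product with $z$ shows that each of the three
conditions~\eqref{eq:tri} says that $T$ annihilates the form $\Re((xy)z)$.
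They are therefore equivalent, and $\theta(T_1,T_2,T_3)=(T_2,T_3,T_1)$ is
an automorphism of $\Tri\mk$. In \cite{BS1} the same triality is written
$(A,B,C)=(T_1,\overline T_2,\overline T_3)$, where
$\overline T_mx=\overline{T_m\bar x}$, so that \eqref{eq:tri} reads
$A(xy)=x(By)+(Cx)y$.

For $x,y\in\mk$ put $S_{x,y}z=\langle x,z\rangle y-\langle y,z\rangle x$
and
\[
 T_{x,y}=\bigl(4S_{x,y},\;L_{\bar y}L_x-L_{\bar x}L_y,\;
 R_{\bar y}R_x-R_{\bar x}R_y\bigr).
\]
This is the triple $T_{x,y}$ of \cite{BS1} in our coordinates. We do not
assume that it is a triality.

Let $e_{mn}$ be the $3\times3$ matrix units and $I$ the identity matrix,
and write
\[
 e_m=e_{mm},\qquad P_i(x)=xe_{jk}+\bar xe_{kj},\qquad
 X_i(x)=\bar xe_{kj}-xe_{jk}.
\]
The hermitian matrices form a Jordan algebra $H_3(\mk)$ under
$A\cdot B=AB+BA$, with multiplication table
\begin{equation}\label{eq:table}
\begin{aligned}
 e_m\cdot e_n&=2\delta_{mn}e_m, &
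 P_i(x)\cdot P_i(y)&=2\langle x,y\rangle(e_j+e_k),\\
 e_m\cdot P_i(x)&=(1-\delta_{mi})P_i(x),\quad &
 P_i(x)\cdot P_j(y)&=P_k(\overline{xy}).
\end{aligned}
\end{equation}
As in any Jordan algebra, each $[L_A,L_B]$ is a derivation. A prime on a
space of matrices denotes its traceless part, and $\ad X$ is the map
$H\mapsto[X,H]=XH-HX$.

\section{The Magic Square: Summary of Results}\label{sec:res}

Let $\mk_1$ and $\mk_2$ be composition algebras, let $\mj=H_3(\mk_1)$, and
put
\[
 L_3(\mk_1,\mk_2)=\Der\mj\ds\mj'\otimes\mk_2'\ds\Der\mk_2 .
\]
Here $\Der\mj\oplus\Der\mk_2$ is a subalgebra, acting in the natural way on
$\mj'\otimes\mk_2'$, and
\begin{equation}\label{eq:tits}
 [A\otimes a,B\otimes b]=\tfrac16\tr(A\cdot B)D_{a,b}
 +(A*B)\otimes\tfrac12[a,b]-\langle a,b\rangle[L_A,L_B],
\end{equation}
where $A*B=A\cdot B-\frac13\tr(A\cdot B)I$ and
$D_{a,b}=[L_a,L_b]+[L_a,R_b]+[R_a,R_b]\in\Der\mk_2$.

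\begin{theorem}[Tits \cite{Tits66}]\label{thm:tits}
With these brackets $L_3(\mk_1,\mk_2)$ is a Lie algebra.
\end{theorem}

We quote this result. Its proof is a short calculation with the cubic
identity of $\mj$ (see \cite{Schafer} or \cite[Theorem~3.1]{BS2}), and
involves neither trialities nor any exchange of $\mk_1$ with $\mk_2$.

Give $\ma=\mk_1\otimes\mk_2$ the tensor product multiplication and the
conjugation $\overline{x\otimes y}=\bar x\otimes\bar y$, which reverses
products. The theorem to be proved is the following.

\begin{theorem}[Barton and Sudbery]\label{thm:main}
In any composition algebra $T_{x,y}$ is a triality. For any two composition
algebras there are injective linear maps $F_i:\ma\to L_3(\mk_1,\mk_2)$ such
that
\[
 L_3(\mk_1,\mk_2)=(\Tri\mk_1\oplus\Tri\mk_2)\ds F_1(\ma)\ds F_2(\ma)\ds F_3(\ma),
\]
where $\Tri\mk_1\oplus\Tri\mk_2$ is a Lie subalgebra and, for
$T\in\Tri\mk_1$, $U\in\Tri\mk_2$ and $u,v\in\ma$,
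\begin{gather}
 [T+U,F_i(x\otimes y)]=F_i(T_ix\otimes y+x\otimes U_iy),\label{eq:0i}\\
 [F_i(u),F_j(v)]=F_k(\overline{uv}),\label{eq:ij}\\
 \begin{split}
 &[F_i(x_1\otimes x_2),F_i(y_1\otimes y_2)]\\
 &\qquad=\langle x_2,y_2\rangle\,\theta^{1-i}T_{x_1,y_1}
 +\langle x_1,y_1\rangle\,\theta^{1-i}T_{x_2,y_2}.
 \end{split}\label{eq:ii}
\end{gather}
In particular, exchanging the two factors gives an isomorphism
$L_3(\mk_1,\mk_2)\cong L_3(\mk_2,\mk_1)$.
\end{theorem}

\section{Symmetry Property of the Magic Square: Proofs}\label{sec:sym}

Write $\g=L_3(\mk_1,\mk_2)$. Grade $3\times3$ matrices by the four-group
$\{0,1,2,3\}$, giving degree $0$ to the diagonal and degree $i$ to the
positions $(j,k)$ and $(k,j)$. Matrix multiplication respects this grading,
so $\mj$ is graded, and hence so is $\Der\mj$. With $\mk_2'$ and
$\Der\mk_2$ in degree $0$, this makes $\g$ a graded Lie algebra:
\[
 \g_0=\Der_0\mj\ds\Delta\otimes\mk_2'\ds\Der\mk_2,\qquad
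 \g_i=\Der_i\mj\ds P_i(\mk_1)\otimes\mk_2',
\]
where $\Delta$ is the space of real traceless diagonal matrices.

If one of three matrices $A,B,H$ over $\mk_1$ is real, then their product
in any order is associative. In that case, just as in an associative
algebra,
\begin{equation}\label{eq:real}
 A\cdot(B\cdot H)-B\cdot(A\cdot H)=[[A,B],H]=[A,[B,H]]-[B,[A,H]].
\end{equation}

\begin{lemma}\label{lem:der}
\textup{(a)} $\Der_0\mj\cong\Tri\mk_1$, a triality $T$ acting by $Te_m=0$
and $TP_i(x)=P_i(T_ix)$.

\textup{(b)} $\Der_i\mj$ consists of the maps
$\ad X_i(x)=[L_{P_i(x)},L_{e_j}]$ with $x\in\mk_1$. Such a map is
determined by its value $P_i(x)$ on $e_j$.
\end{lemma}

\begin{proof}
Applying a derivation $D$ to $e_m\cdot e_m=2e_m$ gives
$De_m=e_m\cdot De_m$. By \eqref{eq:table}, this forces $De_m=0$ when $D$
has degree $0$ or $m$.

(a) A derivation of degree $0$ thus has the stated form for some linear
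maps $T_i$. By \eqref{eq:table}, a map of that form is a derivation exactly
when the $T_i$ are antisymmetric and satisfy~\eqref{eq:tri}.

(b) Since $[P_i(x),e_j]=X_i(x)$, equation \eqref{eq:real} gives
$\ad X_i(x)=[L_{P_i(x)},L_{e_j}]$. This is a derivation of degree $i$
taking $e_j$ to $P_i(x)$. It remains to see that $D\in\Der_i\mj$ vanishes
if $De_j=0$. As $De_i=0$ and $DI=0$, such a $D$ kills every $e_m$, and so
commutes with every $L_{e_m}$. It therefore preserves their common
eigenspaces $P_n(\mk_1)$. Having non-zero degree, it vanishes on these too.
\end{proof}

We now attach a matrix over $\ma$ to each element of
$W=\Delta\otimes\mk_2'\ds\g_1\ds\g_2\ds\g_3$. Regarding $\mk_1$ and $\mk_2$
as subalgebras of $\ma$, define a linear map $\mu$ on $W$ by
\[
 \mu(\ad X_i(x))=X_i(x),\qquad \mu(A\otimes a)=Aa .
\]
Since $P_i(x)a=-X_i(x\otimes a)$ for $a\in\mk_2'$, this maps $\g_i$
bijectively onto $X_i(\ma)$. Let $F_i(u)$ be the element of $\g_i$ with
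matrix $X_i(u)$, so that
\begin{equation}\label{eq:F}
 F_i(x\otimes1)=[L_{P_i(x)},L_{e_j}],\qquad
 F_i(x\otimes a)=-P_i(x)\otimes a .
\end{equation}

\begin{lemma}\label{lem:mat}
If $p,q\in W$ are homogeneous of different degrees, then
$\mu[p,q]=[\mu p,\mu q]$.
\end{lemma}

\begin{proof}
Let $A,B$ be matrices over $\mk_1$, homogeneous of different degrees. If
both are hermitian, or both are antihermitian and off-diagonal, then
$[A,B]$ is antihermitian of non-zero degree, so it is some $X_n(x)$.
By~\eqref{eq:real}, the derivation $[L_A,L_B]$ in the first case, and
$[\ad A,\ad B]$ in the second, agrees with $\ad[A,B]$ on every $e_m$. By
Lemma~\ref{lem:der}(b) it equals $\ad[A,B]$.

This proves the lemma when $p$ and $q$ are derivations. If $p=\ad X$ and
$q=A\otimes a$, both sides are $[X,A]a$. If $p=A\otimes a$ and
$q=B\otimes b$, then $A\cdot B$ has zero diagonal, and \eqref{eq:tits}
gives
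\begin{align*}
 \mu[p,q]&=\tfrac12(AB+BA)(ab-ba)+\tfrac12(AB-BA)(ab+ba)\\
 &=(AB)(ab)-(BA)(ba)=[Aa,Bb].\qedhere
\end{align*}
\end{proof}

Now $[X_i(u),X_j(v)]=uv\,e_{ji}-\bar v\bar u\,e_{ij}=X_k(\overline{uv})$,
so Lemma~\ref{lem:mat} proves \eqref{eq:ij}. Likewise, if
$a_1,a_2,a_3\in\mk_2'$ have sum zero, the commutator of
$\diag(a_1,a_2,a_3)$ with $X_i(u)$ gives
\begin{equation}\label{eq:diag}
 \Bigl[\sum_m e_m\otimes a_m,\,F_i(u)\Bigr]=F_i(a_ju-ua_k).
\end{equation}

\begin{lemma}\label{lem:zero}
The identification in Lemma~\textup{\ref{lem:der}(a)} extends to an
isomorphism of Lie algebras $\g_0\cong\Tri\mk_1\oplus\Tri\mk_2$ under which
\eqref{eq:0i} holds. The action of $\g_0$ on $\g_1\ds\g_2\ds\g_3$ is
faithful.
\end{lemma}

\begin{proof}
An element $T$ of $\Der_0\mj$ kills $e_j$, so it acts on both expressions
in \eqref{eq:F} by replacing $x$ with $T_ix$.

The other two summands of $\g_0$ consist of the elements
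$Z=E+\sum e_m\otimes a_m$ with $E\in\Der\mk_2$, $a_m\in\mk_2'$ and
$\sum a_m=0$. From \eqref{eq:F}, \eqref{eq:diag} and $E1=0$ we have
\begin{equation}\label{eq:U}
 [Z,F_i(x\otimes y)]=F_i(x\otimes U_iy),\qquad U_i=E+L_{a_j}-R_{a_k}.
\end{equation}
The $U_i$ are antisymmetric. Applying the derivation $[Z,\,\cdot\,]$ of
$\g$ to \eqref{eq:ij}, with $u,v\in\mk_2$, shows that they
satisfy~\eqref{eq:tri}. Thus $U\in\Tri\mk_2$.

Conversely, each $U\in\Tri\mk_2$ comes from exactly one $Z$. The elements
$b_i=U_i1$ lie in $\mk_2'$, and \eqref{eq:tri} with $x=y=1$ shows that
their sum is zero. We need $a_j-a_k=b_i$ and $\sum a_m=0$, and these
equations have the unique solution $a_i=\frac13(b_k-b_j)$. Subtracting the
triality of $\sum e_m\otimes a_m$, we may suppose that all $U_i1=0$. Each
$U_i$ then preserves $\mk_2'$ and commutes with conjugation, so
\eqref{eq:tri} becomes $U_k(xy)=(U_ix)y+x(U_jy)$. Putting $y=1$ gives
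$U_k=U_i$. Hence $U=(E,E,E)$ for a unique derivation $E$.

We now have a linear bijection from $\g_0$ to $\Tri\mk_1\oplus\Tri\mk_2$
for which \eqref{eq:0i} holds. The operators $T_i\otimes1+1\otimes U_i$
form a faithful representation of the latter algebra: if one of them
vanishes then $T_i$ and $U_i$ are scalars, and so are zero by antisymmetry.
The adjoint action of $\g_0$ is also a representation, so the bijection
preserves brackets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the assertions involving $T_{x,y}$ remain. The bracket
$[F_i(u),F_i(v)]$ lies in $\g_0$, and \eqref{eq:ij} and the Jacobi identity
give
\begin{equation}\label{eq:jac}
\begin{aligned}
 \bigl[[F_i(u),F_i(v)],F_j(w)\bigr]&=F_j\bigl(\bar v(uw)-\bar u(vw)\bigr),\\
 \bigl[[F_i(u),F_i(v)],F_k(w)\bigr]&=F_k\bigl((wu)\bar v-(wv)\bar u\bigr).
\end{aligned}
\end{equation}

First take $x,y\in\mk_1$. Then $T=[F_1(x\otimes1),F_1(y\otimes1)]$ lies in
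$\Der_0\mj=\Tri\mk_1$, and by \eqref{eq:jac} its second and third
components are those of $T_{x,y}$. Evaluating \eqref{eq:tri} on the pair
$(\bar z,1)$ gives its first component:
\[
 T_1z=\overline{T_2\bar z}+\overline{T_31}\,z
 =\bigl((z\bar x)y-(x\bar y)z\bigr)-\bigl((z\bar y)x-(y\bar x)z\bigr).
\]
By \eqref{eq:comp},
\[
 (z\bar x)y+(x\bar z)y=2\langle x,z\rangle y,\qquad
 (x\bar z)y+(x\bar y)z=2\langle y,z\rangle x .
\]
Subtracting, $(z\bar x)y-(x\bar y)z=2S_{x,y}z$, whence
$T_1=2S_{x,y}-2S_{y,x}=4S_{x,y}$. Thus $T_{x,y}=T$ is a triality. Since
$\mk_1$ was arbitrary, this holds in every composition algebra, and both
sides of \eqref{eq:ii} belong to $\g_0$.

Now take $u=x_1\otimes x_2$ and $v=y_1\otimes y_2$. The operator in the
first line of \eqref{eq:jac} is $p_1\otimes p_2-q_1\otimes q_2$, where
$p_\alpha=L_{\bar y_\alpha}L_{x_\alpha}$ and
$q_\alpha=L_{\bar x_\alpha}L_{y_\alpha}$. By \eqref{eq:comp},
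$p_\alpha+q_\alpha=2\langle x_\alpha,y_\alpha\rangle$, so
\[
 p_1\otimes p_2-q_1\otimes q_2
 =\langle x_2,y_2\rangle\,(p_1-q_1)\otimes1
 +\langle x_1,y_1\rangle\,1\otimes(p_2-q_2).
\]
As $p_\alpha-q_\alpha$ is the $j$th component of
$\theta^{1-i}T_{x_\alpha,y_\alpha}$, the two sides of \eqref{eq:ii} act in
the same way on $\g_j$. The same calculation with $R$ for $L$ shows that
they agree on $\g_k$. They therefore agree on $[\g_j,\g_k]$, which is
$\g_i$ by \eqref{eq:ij}, and so are equal by Lemma~\ref{lem:zero}.
\end{proof}

The term $D_{a,b}$ of \eqref{eq:tits}, which carries the associator of
$\mk_2$, has never been evaluated: its coefficient is zero in every bracket
that we calculated directly.

\section{The Rows of the Magic Square}\label{sec:rows}

For completeness we recover the interpretation of the rows given
in~\cite{BS1}. Let $\mj=H_3(\mk)$. Its structure algebra is
$\Str\mj=\Der\mj\ds\{L_A:A\in\mj\}$, and
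$\Str'\mj=\Der\mj\ds\{L_A:A\in\mj'\}$. The conformal algebra $\Con\mj$
consists of $\Str\mj$ and two abelian copies of $\mj$, with
\begin{align*}
 [D+L_A,(X,Y)]&=(DX+A\cdot X,\;DY-A\cdot Y),\\
 [(X,0),(0,Y)]&=2L_{X\cdot Y}+2[L_X,L_Y].
\end{align*}
The algebras $\Der\mj$, $\Str'\mj$ and $\Con\mj$ are those called
$\mathfrak{sa}(3,\mk)$, $\mathfrak{sl}(3,\mk)$ and $\mathfrak{sp}(6,\mk)$
in~\cite{BS2}. Let $A_3(\mk)$ be the space of antihermitian matrices, and
let $\mcs$ and $\mhs$ be the split complex numbers and split quaternions.

\begin{theorem}
For any composition algebra $\mk$,
\begin{gather*}
 L_3(\mk,\mr)=\Der\mj=\Der\mk\ds\ad A_3'(\mk),\\
 L_3(\mk,\mcs)\cong\Str'\mj,\qquad L_3(\mk,\mhs)\cong\Con\mj .
\end{gather*}
\end{theorem}

\begin{proof}
By the proof of Lemma~\ref{lem:zero}, every triality of $\mk$ is uniquely
of the form \eqref{eq:U}. It acts on $\mj$ as $E$, entry by entry, plus
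$\ad\diag(a_1,a_2,a_3)$. With Lemma~\ref{lem:der} this gives the first
line.

The argument for the second line is classical (see \cite{Tits62} and
\cite[\S2]{Eld11}). We have $\Der\mcs=0$ and $\mcs'=\mr\tilde\imath$ with
$\langle\tilde\imath,\tilde\imath\rangle=-1$, so
$A\otimes\tilde\imath\mapsto L_A$ gives the first isomorphism.

Next, $\mhs$ is the algebra of real $2\times2$ matrices, with
$\langle a,b\rangle=-\frac12\tr(ab)$ on $\mhs'=\mathfrak{sl}(2,\mr)$. Its
derivations are the maps $\ad a$, and $D_{a,b}=\ad[a,b]$. Writing
$I\otimes a$ for $\ad a$, we obtain
$L_3(\mk,\mhs)=\Der\mj\ds\mj\otimes\mhs'$ with
\[
 [A\otimes a,B\otimes b]=(A\cdot B)\otimes\tfrac12[a,b]
 -\langle a,b\rangle[L_A,L_B]\qquad(A,B\in\mj).
\]
Take the standard basis $h,n_\pm$ of $\mhs'$, so that
$[h,n_\pm]=\pm2n_\pm$ and $[n_+,n_-]=h$. Its only non-zero inner products
are $\langle h,h\rangle=-1$ and $\langle n_+,n_-\rangle=-\frac12$. The
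bracket above becomes that of $\Con\mj$ on putting $L_A=A\otimes h$ and
$(X,Y)=2X\otimes n_++2Y\otimes n_-$.
\end{proof}

\end{document}
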